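\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\corr}{Corr}
\newcommand{\K}{\mathcal K}

\title[A Short Proof of Decay of Correlations for Skew-Products]{A Short Proof of Decay of Correlations for\\ Skew-Products with Average Fibre Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
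We give a short proof of two theorems of Alves and Bahsoun on partially hyperbolic skew-products whose fibres \emph{contract on average}. The first lifts the invariant measure of the base, together with its basin, to a measure with H\"older sample measures. The second transfers the rate of decay of correlations from the base to the lift. We deduce both from one inequality, proved by induction, which compares the iterates of two arbitrary sections over two base points. The proof uses no couplings, no fixed point theorem and no disintegration theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Skew-products are among the most tractable models of partial hyperbolicity. A chaotic base map drives a family of maps of a fibre, and one asks how much of the statistical behaviour of the base survives in the full system. When the fibre maps contract, one expects the physical measure, its basin and its rate of mixing all to survive.

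For uniformly contracting fibres this picture is well established. Ara\'ujo, Pacifico, Pujals and Viana~\cite{APPV09} lifted invariant measures by taking suprema and infima of observables along the fibres, and Ara\'ujo, Galatolo and Pacifico~\cite{AGP14} lifted exponential mixing. H\"older regularity of the disintegration was obtained by Butterley and Melbourne~\cite{BM17} and by Bilbao, Bioni and Lucena~\cite{BBL20,BBL24}. Kloeckner~\cite{K21} showed that the lift exists and is unique even when the fibres shrink only on average, although his results on correlations require uniform shrinking.

Alves and Bahsoun~\cite{AB} obtained the whole picture for fibre maps that contract only in logarithmic mean, using the sectional transfer operator $\K$ that they had introduced in~\cite{AB26}. Their proof, the only one we know in this generality, has four stages. Estimates on optimal couplings and a fixed point lemma produce an invariant section. A Lasota--Yorke inequality shows that it is H\"older. The basin is found by disintegrating an arbitrary invariant lift and running a Krylov--Bogolyubov argument for discontinuous maps. Finally, correlations are estimated by disintegrating the iterates of a weighted measure.

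The aim of this paper is to replace these four stages by a single estimate and its direct consequences. For \emph{any} two families $\bm\xi,\bm\zeta$ of probability measures on the fibres, any two base points $\omega,\omega'$ and any $q$-H\"older function $\varphi$ on the fibre, we show that
\[
\left|\int\varphi\,d(\K^n\bm\xi)_\omega-\int\varphi\,d(\K^n\bm\zeta)_{\omega'}\right|
\le\bigl(\tau^n+H\,d_\Omega(\omega,\omega')^q\bigr)[\varphi]_q ,
\]
with constants $\tau<1$ and $H$. Taking $\omega=\omega'$ gives the invariant section and its uniqueness. Letting $n\to\infty$ gives its H\"older continuity. Since nothing is asked of $\bm\xi$, we may also concentrate it, in each fibre, where a given observable is largest after $n$ iterates. This shows that the iterated observable is exponentially close in $L^1$ to its maximum along the fibres. That maximum is a function on the base, so the basin and the rate of mixing can be read off from the base map.

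Several ingredients are borrowed, and we reprove them in the form we need. The duality~\eqref{eq.duality} is from~\cite{AB26}. The passage from a logarithmic mean to a small power is \cite[Lemma~2.4]{AB}, and is classical for iterated function systems; see Barnsley, Demko, Elton and Geronimo~\cite{BDEG88}. Our induction step uses the three-term splitting that underlies the Lasota--Yorke inequalities of \cite{AB,BBL20}, with H\"older test functions as in~\cite{BBL24}. Maxima along fibres appear in \cite[Section~6]{APPV09} and \cite[Section~2]{BM17}, and the division of time between base and fibre is as in \cite{AGP14,AB}. The simplification comes from running the induction for two unrelated sections at once, and from applying its conclusion to a maximising section.

Section~\ref{se.setup} contains the assumptions and the statements. In Section~\ref{se.section} we prove the inequality above and obtain the invariant section and the basin. Section~\ref{se.DC} treats decay of correlations.

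\section{Setup and Main Results}\label{se.setup}

The \emph{basin} $B(\sigma)$ of a probability measure $\sigma$ invariant under a map $S$ is the set of points $z$ for which $\frac1n\sum_{j<n}\delta_{S^j(z)}\to\sigma$ in the weak$^*$ topology. We call $\sigma$ \emph{physical} if its basin has positive volume. We often write $\sigma(\varphi)$ for $\int\varphi\,d\sigma$. The Lipschitz and $q$-H\"older constants of a map $\varphi$ are denoted by $\Lip(\varphi)$ and $[\varphi]_q$. For real functions we set $\|\varphi\|_{\Lip}=\|\varphi\|_\infty+\Lip(\varphi)$ and $\|\varphi\|_q=\|\varphi\|_\infty+[\varphi]_q$, and $C^q$ is the space where the latter norm is finite.

\subsection{Skew-Product Maps}

We work in the setting of~\cite{AB}. Thus $\Omega$ and $X$ are compact Riemannian manifolds, with boundary allowed, and $d_\Omega,d_X$ are their distances. We write $m$ for the volume on $\Omega$, give $\Omega\times X$ the product metric, and let $\pi$ be the projection to $\Omega$. Consider a Borel map of $\Omega\times X$ of the form
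\[
T(\omega,x)=\bigl(f(\omega),g_\omega(x)\bigr).
\]
In the following assumptions $L>1$ is a constant.

\begin{itemize}
\item[\textbf{(A1)}] \emph{$1/L\le\Lip(g_\omega)\le L$ for all $\omega\in\Omega$.}
\item[\textbf{(A2)}] \emph{There are disjoint open sets $\Omega_1,\dots,\Omega_N$ covering $\Omega$ up to an $m$-null set, such that each $f|_{\Omega_i}$ extends to a $C^1$ bijection $\overline\Omega_i\to\Omega$ whose inverse $\theta_i$ has $\Lip(\theta_i)\le1$. The map $f$ preserves a probability measure $\eta=\rho\,m$ equivalent to $m$.}
\end{itemize}
The weights of the branches are defined almost everywhere by
\[
p_i(\omega)=\frac{\rho(\theta_i\omega)}{|\det Df(\theta_i\omega)|\,\rho(\omega)}.
\]
\begin{itemize}
\item[\textbf{(A3)}] \emph{For some $\lambda<0$, we have $\sum_i p_i(\omega)\log\Lip(g_{\theta_i\omega})\le\lambda$ almost everywhere.}
\item[\textbf{(A4)}] \emph{Each $p_i$ is H\"older continuous on $\Omega$, and $\omega\mapsto g_{\theta_i\omega}(x)$ is $L$-Lipschitz for all $i$ and $x$.}
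\end{itemize}

Being $C^1$, the extended branches of $f$ send null sets to null sets. Hence $\theta_i^{-1}(E)$ is null whenever $E$ is null. The set $\overline\Omega_i\setminus\Omega_i$ meets no $\Omega_j$, so it is null and $f(\Omega_i)$ has full measure. Therefore $f\circ\theta_i=\mathrm{id}$ almost everywhere, and a change of variables gives
\begin{equation}\label{eq.change}
\int_{\Omega_i}u\,d\eta=\int_\Omega p_i\cdot u\circ\theta_i\,d\eta
\end{equation}
for bounded Borel $u$. Taking $u=v\circ f$, summing over $i$ and using the invariance of $\eta$, we get $\sum_ip_i=1$ almost everywhere. Sets of full measure are dense, so by continuity $p_i\ge0$ and $\sum_ip_i=1$ at every point.

We call $q\in(0,1)$ \emph{admissible} if every $p_i$ is in $C^q(\Omega)$ and there is $\tau\in(0,1)$ with
\begin{equation}\label{eq.mean}
\sum_{i=1}^N p_i(\omega)\Lip(g_{\theta_i\omega})^q\le\tau\qquad\text{for all }\omega\in\Omega.
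\end{equation}
We shall see in Lemma~\ref{le.mean} that all small $q$ are admissible.

\subsection{Sectional Transfer Operator}

Let $\mathcal M_1(X)$ be the set of Borel probability measures on $X$. It is weak$^*$ compact, and its topology is induced by the Wasserstein distance, which is given by
\begin{equation}\label{eq.w1}
W_1(\sigma,\sigma')=\sup\{\sigma(\varphi)-\sigma'(\varphi):\Lip(\varphi)\le1\};
\end{equation}
see \cite[Chapter~6]{V09}. A \emph{section} is any map $\bm\xi:\omega\mapsto\xi_\omega$ from $\Omega$ to $\mathcal M_1(X)$. The \emph{sectional transfer operator} sends $\bm\xi$ to the section defined at every $\omega$ by
\begin{equation}\label{eq.K}
(\K\bm\xi)_\omega(\varphi)=\sum_{i=1}^Np_i(\omega)\,\xi_{\theta_i\omega}(\varphi\circ g_{\theta_i\omega}).
\end{equation}
It preserves measurability and equality almost everywhere. It therefore acts on the space $\mathbf P$ of measurable sections modulo $\eta$-null sets.

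A measurable section $\bm\xi$ defines a probability measure on $\Omega\times X$ by
\[
\mu_{\bm\xi}(\Phi)=\int\xi_\omega\bigl(\Phi(\omega,\cdot)\bigr)\,d\eta(\omega).
\]
By construction, $\mu_{\bm\xi}$ has marginal $\eta$ and disintegration $\bm\xi$. Apply \eqref{eq.change} to the function $u(\omega)=\xi_\omega\bigl(\Phi\circ T(\omega,\cdot)\bigr)$ and sum over $i$. Since $T(\theta_i\omega,x)=(\omega,g_{\theta_i\omega}(x))$ for almost every $\omega$, we obtain
\begin{equation}\label{eq.duality}
\mu_{\bm\xi}(\Phi\circ T)=\mu_{\K\bm\xi}(\Phi)\qquad\text{for all bounded Borel }\Phi.
\end{equation}

\subsection{Main Results}

The results below are due to Alves and Bahsoun~\cite{AB}, up to the differences noted in Remark~\ref{re.compare}. The first describes the invariant section and the measure it defines.

\begin{maintheorem}\label{th.section}
Under \textup{(A1)--(A4)}, the following hold.
\begin{enumerate}
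\item $\K$ has exactly one fixed point $\bm\nu$ in $\mathbf P$.
\item The measure $\mu=\mu_{\bm\nu}$ is $T$-invariant, and $B(\mu)=B(\eta)\times X$.
\item $\bm\nu$ has a representative that is $q$-H\"older with respect to $W_1$ for every admissible $q$, and in particular for all small $q>0$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{co.physical}
Under \textup{(A1)--(A4)}, $\mu$ is physical if and only if $\eta$ is. Moreover, $T$ has exactly one physical measure if and only if $f$ does.
\end{maincorollary}

For the second theorem, write $\corr_\sigma(\phi,\psi)=|\sigma(\phi\psi)-\sigma(\phi)\sigma(\psi)|$ and suppose that a rate of mixing is known for the base.
\begin{itemize}
\item[\textbf{(A5)}] \emph{For some admissible $q$ and some nonincreasing $r:[0,\infty)\to[0,\infty)$, we have
\[
\corr_\eta(\phi,\psi\circ f^n)\le r(n)\,\|\phi\|_q\,\|\psi\|_\infty
\]
whenever $n\ge1$, $\phi\in C^q(\Omega)$ and $\psi$ is bounded and measurable.}
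\end{itemize}

\begin{maintheorem}\label{th.DC}
Under \textup{(A1)--(A5)}, for each $\kappa\in(0,1)$ there are $C>0$ and $s\in(0,1)$ such that
\[
\corr_\mu(\Phi,\Psi\circ T^n)\le C\,\|\Phi\|_q\,\|\Psi\|_q\,\bigl[r(\kappa n)+s^n\bigr]
\]
for all $\Phi,\Psi\in C^q(\Omega\times X)$ and $n\ge1$. In particular, after enlarging $C$, the same bound holds for Lipschitz observables with $\|\cdot\|_{\Lip}$ in place of $\|\cdot\|_q$.
\end{maintheorem}

\begin{remark}\label{re.compare}
In~\cite{AB} the observables are Lipschitz, and the inequality in (A5) is assumed for every $q$, which implies our (A5). The bound there is printed with the factor $\|\Phi\|_{\Lip}+\|\Psi\|_{\Lip}$. This has to be read for normalised observables: otherwise, replacing $(\Phi,\Psi)$ by $(t\Phi,t\Psi)$ and letting $t\to\infty$ would force every correlation to vanish. Theorem~\ref{th.DC} gives that form as well, since the product of the norms is at most $M$ times their sum when one of them is at most $M$.
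\end{remark}

\section{Invariant Section}\label{se.section}

In this section we prove Theorem~\ref{th.section} and Corollary~\ref{co.physical}. Multiplying $d_X$ by a small constant preserves the assumptions, and changes $W_1$ and the norms by bounded factors. So we assume from now on that $\diam(X)\le1$.

\subsection{Mean Contraction}

We first turn the logarithmic condition (A3) into~\eqref{eq.mean}.

\begin{lemma}\label{le.mean}
Every sufficiently small $q>0$ is admissible.
\end{lemma}

\begin{proof}
For small $q$, we have $p_i\in C^q(\Omega)$ and $q\log L\le1$. Since $e^t\le1+t+t^2$ for $|t|\le1$, assumptions (A1) and (A3) give \eqref{eq.mean} almost everywhere with $\tau=1+q\lambda+(q\log L)^2$, which lies in $(0,1)$ for small $q$. By (A4), the function $\omega\mapsto\Lip(g_{\theta_i\omega})$ is a supremum of continuous difference quotients, so it is lower semicontinuous. The set where \eqref{eq.mean} holds is thus closed. It is also dense, so it is all of $\Omega$.
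\end{proof}

Fix any admissible $q$, take $\tau$ as in \eqref{eq.mean}, and define $H$ by
\[
(1-\tau)H=L^q+\sum_{i=1}^N[p_i]_q .
\]
The next estimate is the heart of the proof.

\begin{proposition}\label{pr.main}
For all sections $\bm\xi,\bm\zeta$, all $\omega,\omega'\in\Omega$, all $\varphi\in C^q(X)$ and all $n\ge0$,
\begin{equation}\label{eq.main}
\bigl|(\K^n\bm\xi)_\omega(\varphi)-(\K^n\bm\zeta)_{\omega'}(\varphi)\bigr|
\le\bigl(\tau^n+H\,d_\Omega(\omega,\omega')^q\bigr)[\varphi]_q .
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $n$. Both sides are homogeneous in $\varphi$ and are unchanged when a constant is added to it. So it suffices at each step to treat the case $\min\varphi=0$ and $[\varphi]_q=1$. Then $0\le\varphi\le1$, which settles $n=0$.

Suppose that \eqref{eq.main} holds at time $n$ for all points and all test functions. Put $\Delta=d_\Omega(\omega,\omega')^q$ and
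\[
\alpha_i=(\K^n\bm\xi)_{\theta_i\omega},\qquad
\beta_i=(\K^n\bm\zeta)_{\theta_i\omega'},\qquad
\varphi_i=\varphi\circ g_{\theta_i\omega},\qquad
\varphi_i'=\varphi\circ g_{\theta_i\omega'}.
\]
By \eqref{eq.K}, the difference to be estimated at time $n+1$ equals
\[
\sum_ip_i(\omega)\,(\alpha_i-\beta_i)(\varphi_i)
+\sum_ip_i(\omega)\,\beta_i(\varphi_i-\varphi_i')
+\sum_i\bigl(p_i(\omega)-p_i(\omega')\bigr)\,\beta_i(\varphi_i').
\]
We have $[\varphi_i]_q\le\Lip(g_{\theta_i\omega})^q$ and $\Lip(\theta_i)\le1$. So the induction hypothesis and \eqref{eq.mean} bound the modulus of the first sum by $\tau(\tau^n+H\Delta)$. By (A4), $\|\varphi_i-\varphi_i'\|_\infty\le L^q\Delta$, so the second is bounded by $L^q\Delta$. As $0\le\varphi_i'\le1$, the third is bounded by $\sum_i[p_i]_q\Delta$. By the choice of $H$, these three bounds add up to $\tau^{n+1}+H\Delta$.
\end{proof}

\subsection{H\"older Regularity}

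Existence, uniqueness and regularity of the fixed point now come together.

\begin{corollary}\label{co.fixed}
There is a section $\bm\nu$ with $\K\bm\nu=\bm\nu$ at every point. For all sections $\bm\xi$ and all $\omega,\omega',\varphi,n$ as above, it satisfies
\begin{align}
|\nu_\omega(\varphi)-\nu_{\omega'}(\varphi)|&\le H\,d_\Omega(\omega,\omega')^q\,[\varphi]_q,\label{eq.holder}\\
|(\K^n\bm\xi)_\omega(\varphi)-\nu_\omega(\varphi)|&\le\tau^n[\varphi]_q.\label{eq.attract}
\end{align}
\end{corollary}

\begin{proof}
Fix a section $\bm\zeta$. By \eqref{eq.main} with $\bm\xi=\K^k\bm\zeta$, $k\ge0$, and $\omega'=\omega$, the sequence $(\K^n\bm\zeta)_\omega(\varphi)$ is Cauchy for every $\varphi\in C^q(X)$. These functions are dense in $C(X)$, so $(\K^n\bm\zeta)_\omega$ has a weak$^*$ limit $\nu_\omega$ for every $\omega$. Passing to the limit in the finite sum \eqref{eq.K} gives $\K\bm\nu=\bm\nu$. Now \eqref{eq.holder} is \eqref{eq.main} with both sections equal to $\bm\nu$ and $n\to\infty$, while \eqref{eq.attract} is \eqref{eq.main} with second section $\bm\nu$ and $\omega'=\omega$.
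\end{proof}

Since $[\varphi]_q\le\Lip(\varphi)$ on $X$, \eqref{eq.w1} and \eqref{eq.holder} give $W_1(\nu_\omega,\nu_{\omega'})\le H\,d_\Omega(\omega,\omega')^q$. In particular, $\bm\nu$ is measurable. If $\K\bm\xi=\bm\xi$ almost everywhere, then almost everywhere $\K^n\bm\xi=\bm\xi$ for all $n$, and there $\bm\xi=\bm\nu$ by \eqref{eq.attract}. This proves items (1) and (3) of Theorem~\ref{th.section}.

\subsection{Physical Measures}

By \eqref{eq.duality}, the measure $\mu=\mu_{\bm\nu}$ is $T$-invariant. For $\Phi\in C^q(\Omega\times X)$ and $n\ge0$, define a function on the base by
\[
\Phi_n(\omega)=\max_{x\in X}\Phi\bigl(T^n(\omega,x)\bigr).
\]
The function being maximised is continuous in $x$. So $\Phi_n$ is also the supremum over a fixed dense sequence in $X$, and is therefore Borel.

\begin{lemma}\label{le.max}
The function $\Phi_n\circ\pi-\Phi\circ T^n$ is nonnegative, and its integral with respect to $\mu$ is at most $\tau^n[\Phi]_q$.
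\end{lemma}

\begin{proof}
Nonnegativity is clear, and by invariance the integral equals $\eta(\Phi_n)-\mu(\Phi)$. Given $\varepsilon>0$, let $x(\omega)$ be the first point $x$ of the dense sequence with $\Phi(T^n(\omega,x))>\Phi_n(\omega)-\varepsilon$. The section $\xi_\omega=\delta_{x(\omega)}$ is measurable. Using \eqref{eq.duality}, and then \eqref{eq.attract} with $\varphi=\Phi(\omega,\cdot)$, we get
\[
\eta(\Phi_n)-\varepsilon\le\mu_{\bm\xi}(\Phi\circ T^n)=\mu_{\K^n\bm\xi}(\Phi)\le\mu(\Phi)+\tau^n[\Phi]_q .\qedhere
\]
\end{proof}

We shall use the portmanteau theorem in the following form \cite[Section~2]{B99}: if probability measures $\sigma_n$ converge weak$^*$ to $\sigma$, and $u$ is bounded, Borel and continuous at $\sigma$-almost every point, then $\sigma_n(u)\to\sigma(u)$. The case $\mu'=\mu$ of the next result completes the proof of Theorem~\ref{th.section}.

\begin{proposition}\label{pr.basin}
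Let $\mu'$ be a $T$-invariant probability measure with $\mu'\le c\mu$ for some constant $c$, and let $\eta'=\pi_*\mu'$. Then $B(\mu')=B(\eta')\times X$.
\end{proposition}

\begin{proof}
Testing against functions of $\omega$ alone gives $B(\mu')\subset B(\eta')\times X$.

For the converse, we first check that each $\Phi_k$ is continuous almost everywhere. On $\Omega_i$ we have $g_\omega=g_{\theta_i(f\omega)}$, so $T$ is continuous on $\Omega_i\times X$ by (A1) and (A4). Let $U_k$ be the set of $\omega$ with $f^j\omega\in\bigcup_i\Omega_i$ for $0\le j<k$. It is open and has full measure for $\eta$, hence for $\eta'$. Since $T^k$ is continuous on $U_k\times X$ and $X$ is compact, $\Phi_k$ is continuous on $U_k$.

Now take $\omega\in B(\eta')$, $x\in X$ and $\Phi\in C^q(\Omega\times X)$. We have $\Phi(T^{j+k}(\omega,x))\le\Phi_k(f^j\omega)$ for all $j,k\ge0$. For fixed $k$, the portmanteau theorem and Lemma~\ref{le.max} then give
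\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\Phi\bigl(T^j(\omega,x)\bigr)
\le\lim_{n\to\infty}\frac1n\sum_{j<n}\Phi_k(f^j\omega)
=\eta'(\Phi_k)\le\mu'(\Phi)+c\,\tau^k[\Phi]_q .
\]
Letting $k\to\infty$, and doing the same for $-\Phi$, we see that the time averages of $\Phi$ converge to $\mu'(\Phi)$. H\"older functions are dense in $C(\Omega\times X)$, so $(\omega,x)\in B(\mu')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co.physical}]
The first assertion follows from $B(\mu)=B(\eta)\times X$. For the second, we show that $\pi_*$ is a bijection between the physical measures of $T$ and those of $f$. If $\sigma$ is physical for $T$, then $\pi_*\sigma$ is physical for $f$, because $B(\sigma)\subset B(\pi_*\sigma)\times X$.

Conversely, let $\eta'$ be physical for $f$ and put $E=B(\eta')$. Then $f^{-1}(E)=E$ and $\eta(E)>0$, so the conditional measure $\eta(\,\cdot\mid E)$ is invariant. Integrating time averages against it shows that it equals $\eta'$. Hence $\mu'=\mu(\,\cdot\mid E\times X)$ is an invariant lift of $\eta'$. Its basin is $E\times X$ by Proposition~\ref{pr.basin}, so it is physical. Any physical measure projecting to $\eta'$ has a nonempty basin inside $E\times X$, and so it equals $\mu'$.
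\end{proof}

\section{Decay of Correlations}\label{se.DC}

We now prove Theorem~\ref{th.DC}, with $q$ the exponent in (A5). Subtracting a constant from $\Phi$ leaves the correlation unchanged, so we may assume that $\mu(\Phi)=0$, at the cost of a factor $2$ in $\|\Phi\|_q$. Let $k=\lceil\kappa n\rceil$, so that $1\le k\le n$, and put
\[
\bar\Phi(\omega)=\nu_\omega\bigl(\Phi(\omega,\cdot)\bigr),\qquad
R=\Psi_{n-k}\circ\pi-\Psi\circ T^{n-k}.
\]
Then $\Psi\circ T^n=\Psi_{n-k}\circ f^k\circ\pi-R\circ T^k$, and therefore
\[
\int\Phi\cdot\Psi\circ T^n\,d\mu
=\underbrace{\int\bar\Phi\cdot\Psi_{n-k}\circ f^k\,d\eta}_{\text{base term}}
-\underbrace{\int\Phi\cdot R\circ T^k\,d\mu}_{\text{fibre term}} .
\]

\subsection{Fibre Term}

By Lemma~\ref{le.max} and the invariance of $\mu$, this term has modulus at most
\[
\|\Phi\|_\infty\,\mu(R)\le\tau^{n-k}\,\|\Phi\|_\infty[\Psi]_q .
\]

\subsection{Base Term}

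By \eqref{eq.holder},
\begin{align*}
|\bar\Phi(\omega)-\bar\Phi(\omega')|
&\le\bigl|\nu_\omega\bigl(\Phi(\omega,\cdot)-\Phi(\omega',\cdot)\bigr)\bigr|
+\bigl|(\nu_\omega-\nu_{\omega'})\bigl(\Phi(\omega',\cdot)\bigr)\bigr|\\
&\le(1+H)\,[\Phi]_q\,d_\Omega(\omega,\omega')^q .
\end{align*}
Thus $\|\bar\Phi\|_q\le(1+H)\|\Phi\|_q$. Since $\eta(\bar\Phi)=0$ and $\|\Psi_{n-k}\|_\infty\le\|\Psi\|_\infty$, assumption (A5) bounds the modulus of the base term by
\[
(1+H)\,r(k)\,\|\Phi\|_q\|\Psi\|_\infty .
\]

Finally, $r(k)\le r(\kappa n)$ and $\tau^{n-k}\le\tau^{-1}\tau^{(1-\kappa)n}$. Adding the two estimates proves Theorem~\ref{th.DC}, with $s=\tau^{1-\kappa}$ and, in our normalisation, $C=2\max\{1+H,\tau^{-1}\}$. \qed

\end{document}
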